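\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\fa{{\mathfrak a}}
\def\fh{{\mathfrak h}}
\def\fu{{\mathfrak u}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

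\title[Nef Limits of Spinor Varieties and Grassmannians]{Nef Limits of Spinor Varieties and Middle Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spinor varieties and the Grassmannians $\Gr(k,2k)$ do not jump in a smooth family whose central fiber has nef anticanonical bundle. The central fiber is not assumed to be K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A conjecture going back to the work of Kodaira and Spencer predicts that an irreducible Hermitian symmetric space $S$ of compact type cannot jump: if all the fibers but one of a smooth family of compact complex manifolds over the disc are isomorphic to $S$, then so is the remaining one (see the introduction of \cite{HM}). It was proved by Siu for projective spaces \cite{Siu} and by Hwang for quadrics \cite{Hw95}, in both cases by studying limits of vector fields.

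For an arbitrary $S$, the main result is due to Hwang and Mok \cite{HM}, who proved the conjecture for K\"ahler families. They recover the geometry of the central fiber $X$ from the lines through a general point, and the K\"ahler condition guarantees that these lines form a compact family. Without it, $X$ is only a Moishezon manifold, and a line may degenerate to a reducible curve having components of negative degree or of degree zero. Curves of degree zero are homologically trivial and invisible to every line bundle. In particular, one cannot get rid of them by choosing a family of minimal degree: a family of lines may well degenerate to one of its own members with some extra curves attached.

In this paper we show that curves of degree zero alone cannot produce a jump of a spinor variety or of a Grassmannian $\Gr(k,2k)$: if $-K_X$ is nef, then $X\simeq S$ (Theorem \ref{thm:main}). Thus, for these two series, the K\"ahler form in the theorem of Hwang and Mok may be replaced by any nonzero closed semipositive $(1,1)$-form on $X$. This falls short of the full conjecture. We do not exclude curves of negative degree, and the method does not apply to $\Gr(k,m)$ for $m\neq 2k$, since we need $\ch_2(T_S)$ to be proportional to $c_1(S)^2$.

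We obtain a compact family of lines by a counting argument. Our invariant is the Euler characteristic $\varepsilon$ of the weight zero part of the cohomology with compact support. Using the second Chern character, we show that the boundary of a noncompact family of lines through a general point is the non-klt locus of a numerically log Fano pair, so that such a family has $\varepsilon=0$. Using a vector group acting on $X$, we show that all the families together have $\varepsilon=1$.

Section \ref{sec:prelim} collects the properties of $S$ that we need, the statement of the theorem, and a vanishing lemma. The vector group is constructed in Section \ref{sec:fields}, and the families of lines are compactified in Section \ref{sec:lines}. The count is carried out in Section \ref{sec:count}. In Section \ref{sec:end} we conclude along the lines of \cite{HM}.

\section{Preliminaries}\label{sec:prelim}

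\subsection{The model varieties}\label{ssec:models}

Throughout the paper $S$ denotes either the Grassmannian $\Gr(k,2k)$, $k\geq 2$, or the spinor variety $\OG(k,2k)$, $k\geq 4$. We write $n$ for its dimension, $L$ for the ample generator of its Picard group, and $\cC\subset\P^{n-1}$ for the variety of tangent directions of the lines through a point. Then
\begin{equation}\label{eq:chern}
c_1(T_S)=\iota L,\qquad \ch_2(T_S)=\gamma L^2,\qquad \gamma+\iota/2=k+1,
\end{equation}
with the following values:
\[
\begin{array}{c|c|c|c|c|c}
S&\iota&\gamma&\cC&\dim\fu&\rho_0\\\hline
\Gr(k,2k)&2k&1&\P^{k-1}\times\P^{k-1}&2k-1&k\\
\OG(k,2k)&2k-2&2&\Gr(2,k)&2k-2&k-1
\end{array}
\]
The Chern classes are computed from $T_S=U^\vee\otimes Q$ in the first case. In the second they follow from $T_S=\bigwedge^2U^\vee$, $c_1(U^\vee)=2L$ and $\ch_2(U)=0$.

The last two columns refer to an abelian Lie algebra $\fu$ of vector fields on $S$, and to the dimension $\rho_0$ of its general orbit. Fix a nonzero vector $q\in\C^{2k}$, isotropic in the second case, and set
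\[
\fu:=\Hom(\C^{2k}/\C q,\C q)\subset\mathfrak{sl}_{2k},\qquad\text{respectively}\qquad \fu:=q\wedge q^\perp\subset\mathfrak{so}_{2k}.
\]
The general orbits are open in the fibers of the projection from $q$, which maps $S$ rationally onto $\Gr(k,2k-1)$, respectively $\OG(k-1,2k-2)$. Every element of $\fu$ has square zero on $H^0(S,L)$, so the closure of each of its orbits is a point or a line. Note that $\dim\fu>\rho_0$.

Finally, let $\widehat\cC\subset\C^n$ be the cone over $\cC$. Then
\begin{equation}\label{eq:span}
\textstyle\bigwedge^2\C^n\text{ is spanned by the vectors } v\wedge w,\quad v\in\widehat\cC\setminus\{0\},\ w\in T_v\widehat\cC .
\end{equation}
For the Segre variety, the vectors $(a\otimes b)\wedge(a\otimes b')$ and $(a\otimes b)\wedge(a'\otimes b)$ span the two irreducible summands of $\bigwedge^2(\C^k\otimes\C^k)$. For $\Gr(2,k)$, the representation $\bigwedge^2(\bigwedge^2\C^k)$ is irreducible.

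\subsection{Statement of the Main Theorem}

A line bundle on a compact complex manifold will be called \emph{nef} if it has nonnegative degree on every irreducible curve.

\begin{theorem}\label{thm:main}
Let $S$ be a spinor variety or a Grassmannian $\Gr(k,2k)$, as above. Let $\pi:\cX\to\D$ be a proper holomorphic submersion onto the disc, such that $\pi^{-1}(t)\simeq S$ for every $t\neq0$, and set $X:=\pi^{-1}(0)$. The following are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to $S$;
\item $X$ carries a nonzero smooth closed semipositive $(1,1)$-form;
\item $-K_X$ is nef.
\end{enumerate}
\end{theorem}

Condition (2) holds, for instance, whenever $X$ admits a nonconstant holomorphic map to a K\"ahler manifold.

\subsection{Cohomology of weight zero}

Given a complex algebraic variety $U$, we denote by $W_0H^i_c(U)$ the weight zero part of $H^i_c(U,\C)$ (see \cite{PS}), and set
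\[
\varepsilon(U):=\sum_i(-1)^i\dim W_0H_c^i(U).
\]
The number $\varepsilon$ is additive for stratifications and multiplicative for Zariski locally trivial fibrations. In particular it is preserved by bijective morphisms. We have $\varepsilon(\A^1)=0$ and $\varepsilon(\G_m)=-1$.

We say that $U$ is \emph{$W_0$-acyclic} if $W_0H^*_c(U)=0$. This is the case if $U$ is stratified by varieties of the form $\A^1\times T$. For a $\Q$-divisor $\Delta$, we write $\Delta^{\geq1}$ for the union of its components of coefficient at least one.

The proof of the next lemma is the factorization argument familiar from the theory of Du Bois singularities. Its first case is a cohomological version of the contractibility of the dual complex of a log Fano pair (cf.\ \cite{Na}).

\begin{lemma}\label{lem:acyclic}
Let $P$ be a normal projective variety and $U\subset P$ a smooth dense open subset. Let $f:Z\to P$ be a projective resolution, and $\Delta$ a $\Q$-divisor on $Z$ with simple normal crossing support. Assume that $f_*\Delta$ is effective, that $-(K_Z+\Delta)$ is $f$-nef, and that $f(\Delta^{\geq1})=P\setminus U$. Then $U$ is $W_0$-acyclic in each of the following cases:
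\begin{enumerate}
\item $-(K_Z+\Delta)$ is nef and big, and $U\neq P$;
\item $Z^\circ:=Z\setminus\Delta^{\geq1}$ is $W_0$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\cJ:=f_*\cO_Z(-\lfloor\Delta\rfloor)$ is an ideal with zero set $P\setminus U$. By the relative Kawamata--Viehweg vanishing theorem, $\cJ=Rf_*\cO_Z(-\lfloor\Delta\rfloor)$. Denoting by $j$ the inclusion of $U$, the inclusion $j_!\C_U\subset\cJ$ induces a map
\[
\alpha:H^*_c(U)\longrightarrow H^*(P,\cJ).
\]

Let $g:Z'\to P$ be a projective resolution which is an isomorphism over $U$, and such that $B:=Z'\setminus U$ is a simple normal crossing divisor. Since $\cJ\subset g_*\cO_{Z'}(-B)$, the natural map
\[
H^*_c(U)\longrightarrow H^*(Z',\cO_{Z'}(-B))=H^*_c(U)/F^1
\]
factors through $\alpha$. As $W_0\cap F^1=0$, the map $\alpha$ is injective on $W_0$.

In the first case $H^0(P,\cJ)=0$ because $\cJ\neq\cO_P$, and the higher cohomology of $\cJ$ vanishes by the Kawamata--Viehweg theorem.

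In the second case, let $j^\circ$ be the inclusion of $Z^\circ$ in $Z$. The inclusion $j_!\C_U\subset \cJ$ is the composition
\[
j_!\C_U\longrightarrow Rf_*j^\circ_!\C_{Z^\circ}\longrightarrow Rf_*\cO_Z(-\lfloor\Delta\rfloor)=\cJ.
\]
Hence $\alpha$ factors through $H^*_c(U)\to H^*_c(f^{-1}(U))\to H^*_c(Z^\circ)$. This is a morphism of mixed Hodge structures, so it vanishes on $W_0$.
\end{proof}

\section{Vector fields on the central fiber}\label{sec:fields}

\subsection{Setup}\label{ssec:setup}

Let $\pi:\cX\to\D$ be as in Theorem \ref{thm:main}. We may shrink $\D$ and make base changes $t\mapsto t^e$, since this does not affect $X$.

\begin{lemma}\label{lem:moishezon}
After a base change, there exists a bimeromorphic map $\Phi:\cX\dashrightarrow S\times\D$ over $\D$ which is an isomorphism over $\D\setminus\{0\}$. Moreover, for some $m>0$ the image $V_m\subset H^0(X,-mK_X)$ of $\pi_*\cO(-mK_{\cX/\D})$ defines a bimeromorphic map of $X$ onto its image.
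\end{lemma}

\begin{proof}
A frame of $\pi_*\cO(-K_{\cX/\D})$ gives a meromorphic map $\cX\dashrightarrow\P^N\times\D$, which embeds every fiber other than $X$ by its complete anticanonical system. The image is flat over $\D$, so it defines a holomorphic map from $\D$ to the Hilbert scheme, sending $\D\setminus\{0\}$ into a single orbit of $\PGL_{N+1}$. After a base change this map lifts to a meromorphic map to $\PGL_{N+1}$, which provides $\Phi$.

By Hironaka's Chow lemma, $\cX$ has a modification which is projective over $\D$. It is an isomorphism at the general point of $X$. Hence $X$ is Moishezon, and its function field is generated by the restrictions of finitely many meromorphic functions on $\cX$, having neither a zero nor a pole along $X$. Via $\Phi$, each of them is a quotient of two meromorphic sections of some $\cO(-mK_{\cX/\D})$, holomorphic outside $X$. Multiplying both by the same power of $t$, we make them holomorphic and not identically zero on $X$.
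\end{proof}

From now on we regard $X$ as a smooth proper algebraic space \cite{Ar}. It is diffeomorphic to $S$, hence simply connected. Since $X$ is Moishezon, its Hodge numbers add up to its Betti numbers, and so by semicontinuity
\begin{equation}\label{eq:hodge}
h^{p,q}(X)=h^{p,q}(S)\quad\text{for all }p,q.
\end{equation}
In particular $\Pic(X)=\Z L$, where $L$ is big and the identities (\ref{eq:chern}) hold in $H^*(X,\Q)$. Every nonzero effective divisor on $X$ is a positive multiple of $L$.

A form as in Theorem \ref{thm:main}(2) has positive degree with respect to a polarization of a projective modification of $X$, and so does $L$. Its class is then a positive multiple of $L$, which proves that (2) implies (3). Obviously (1) implies (2). \emph{For the rest of the paper we assume that $L$ is nef.}

By a \emph{line} we mean a morphism $u:\P^1\to X$ with $\deg u^*L=1$; it is birational onto its image. We fix a very general point $x\in X$. Every rational curve through $x$ is then free (see \cite[II.3]{Ko}, whose arguments apply to algebraic spaces), and in particular has positive degree.

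\subsection{A vector group}

\begin{lemma}\label{lem:group}
There exists an abelian Lie algebra $\fa\subset H^0(X,T_X)$ with the following properties.
\begin{enumerate}
\item There is an invariant Zariski open neighborhood $Y\times\C^\rho\subset X$ of $x=(y_0,0)$, with $Y$ smooth and $\rho\geq1$, on which every $\xi\in\fa$ has the flow $(y,z)\mapsto(y,z+\tau\xi(y))$. Here $\xi(y)$ is a regular map $Y\to\C^\rho$, and $\xi\mapsto\xi(y)$ is surjective for every $y$.
\item There is an invariant divisor $\Sigma\in|-mK_X|$ not containing $x$.
\item The subspace $\fa_y:=\{\xi\in\fa:\xi(y)=0\}$ is not independent of $y$.
\item If $\xi(y_0)\neq0$, the closure of the orbit of $x$ under $\xi$ has degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the ring of germs of holomorphic functions at $0\in\D$. Via $\Phi$, the elements of $\fu\otimes R[t^{-1}]$ are vertical vector fields on $\cX$, with poles only along $X$. The holomorphic ones form an $R$-lattice $\Lambda$, and $\fa:=\Lambda/t\Lambda$ injects into $H^0(X,T_X)$. This algebra is abelian, of dimension $\dim\fu$, and its general orbits have dimension $\rho\leq\rho_0<\dim\fa$.

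The elements of $\Lambda$ act nilpotently on $\pi_*\cO(-mK_{\cX/\D})$, so $\fa$ acts nilpotently on $V_m$. A common null vector gives (2). Moreover, by Lemma \ref{lem:moishezon}, the action of $\exp(\fa)$ on $X$ is birational to an algebraic action of a vector group. By Rosenlicht's theorem an invariant open subset has a geometric quotient $Y$. After shrinking $Y$, this open subset is a trivial torsor under the trivial vector bundle with fibers $\fa/\fa_y$. This gives (1). Since $\fa_y\neq0$, and no nonzero element of $\fa$ vanishes identically, (3) follows.

For (4), lift $\xi$ to $\xi_t\in\Lambda$, and $x$ to a section $x(t)$ of $\pi$. For small $t\neq0$, the closure of the orbit of $x(t)$ under $\xi_t$ is a line of $S$, depending meromorphically on $t$. These lines sweep out a ruled surface over $\D$, which maps meromorphically to $\cX$. Resolving this map, we get an effective $1$-cycle of degree one on $X$, containing the points $\exp(\tau\xi)x=\lim_{t\to 0}\exp(\tau\xi_t)x(t)$. As $L$ is nef, the closure of the orbit has degree at most one. It passes through $x$, so its degree is one.
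\end{proof}

\subsection{Lines contained in an orbit}

\begin{lemma}\label{lem:orbit}
The curves of degree one through $x$ contained in the closure of $\{y_0\}\times\C^\rho$ are exactly the closures of the one-dimensional subspaces of $\C^\rho$.
\end{lemma}

\begin{proof}
Let $\nu:Z\to\P^\rho$ be a projective resolution of the rational map $\P^\rho\dashrightarrow X$, which is an isomorphism over $\C^\rho$. A general line of $\P^\rho$ is a translate of an orbit through $x$. By Lemma \ref{lem:group}(4), the pullback of $L$ is therefore $\nu^*\cO(1)\otimes\cO_Z(-E)$, with $E$ exceptional. By the negativity lemma \cite[Lemma 3.39]{KM}, $E$ is effective and its support is a union of fibers of $\nu$. If $E\neq0$, the strict transform of a line joining the origin to a point of $\nu(E)$ has $L$-degree at most zero, which is impossible. Hence $E=0$, and the statement follows.
\end{proof}

\section{The lines through a general point}\label{sec:lines}

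\subsection{Compactification by jets}\label{ssec:jets}

The lines $u$ with $u(0)=x$ are free, so they form a smooth algebraic space. It is of finite type. Indeed, on a projective modification of $X$ the pullback of $L$ is the sum of an ample $\Q$-divisor and an effective one avoiding $x$, so the strict transforms of these lines have bounded degree.

Let $s$ be the affine coordinate of $\P^1$. The divisor $u^*\Sigma$ is given by a polynomial in $s$ of degree at most $m\iota$, with nonzero constant term. We say that $u$ is \emph{normalized} if this polynomial has no linear term. Every line can be normalized by a unique substitution $s\mapsto s/(1+bs)$. Hence the normalized lines form a smooth space $\mathbf H$, on which $\G_m$ acts freely by rescaling $s$. The group $\exp(\fa_{y_0})$ also acts on $\mathbf H$, since it preserves $x$ and $\Sigma$.

Choose \'etale coordinates on $Y$ centered at $y_0$, and expand $u\in\mathbf H$ as
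\[
u(s)=\Big(\sum_{i\geq1}y_is^i,\ \sum_{i\geq1}z_is^i\Big).
\]
By Noetherianity, for $r\gg0$ the map $u\mapsto(y_i,z_i)_{1\leq i\leq r}$ is injective on $\mathbf H$. We also take $r$ so large that each of the series $y(s)$ and $\xi(y(s))$, for $u\in\mathbf H$ and $\xi\in\fa_{y_0}$, vanishes identically as soon as it vanishes modulo $s^{r+1}$.

Fix a connected component $H$ of $\mathbf H$. Let $A$ be the graded algebra of functions on $H$ generated by the components of the $y_i$ and $z_i$, $1\leq i\leq r$, and let $\ol H$ be the normalization of $\Spec A$. By Zariski's Main Theorem, $H$ is an open subset of the affine cone $\ol H$. Denoting the vertex by $0$, we set
\[
\cK:=H/\G_m\ \subset\ \ol\cK:=(\ol H\setminus\{0\})/\G_m .
\]
Then $\ol\cK$ is a normal projective variety, and $\cK$ is a smooth open subset.

We compare $\ol\cK$ with a second compactification. Consider the stack of stable maps to $X$ of genus zero and degree one, with one marked point sent to $x$. It contains $\cK$ as an open substack, and we let $\cM$ be the normalization of the closure of $\cK$. This Deligne--Mumford stack is proper, because that closure is dominated by a proper substack of the stack of stable maps to a projective modification of $X$. Let $p:\cU\to\cM$ be the universal curve, $\sigma$ the marked section, $\psi$ its conormal bundle, and $e:\cU\to X$ the evaluation morphism.

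In every fiber of $p$, the marked point lies on a component of degree one, and the remaining components have degree zero. In fact, all the components have nonnegative degree. If the marked one were contracted, stability would give two noncontracted components through $x$, each of positive degree. It follows that
\begin{equation}\label{eq:L}
e^*L\simeq\cO_\cU(\sigma)\otimes p^*\psi .
\end{equation}

The bundle $e^*L$ contracts $\cU$ onto a $\P^1$-bundle over $\cM$, isomorphically near $\sigma$. The divisor $e^*\Sigma$ descends to it, so a local trivialization of $\psi$ determines a normalized coordinate $s$. The corresponding jets are, at every point of $\cM$, those of an element of $\mathbf H$. We obtain a proper birational morphism $\cM\to\ol\cK$, which is an isomorphism over $\cK$. We also see that $\G_m$ acts freely on $\ol H\setminus\{0\}$. Thus $\ol H\setminus\{0\}$ is the $\G_m$-bundle associated with an ample line bundle $\cO(1)$ on $\ol\cK$, whose pullback to $\cM$ is $\psi$.

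\subsection{The canonical class}

For compact families of minimal rational curves, the Riemann--Roch computation below is the one in \cite{AC}. What we need in addition is the sign of the contribution of the boundary.

\begin{proposition}\label{prop:pair}
There exist a projective resolution $f:Z\to\ol\cK$, which is an isomorphism over $\cK$, and a $\Q$-divisor $\Delta$ with simple normal crossing support in $Z\setminus\cK$, such that
\[
K_Z+\Delta\equiv-k\,f^*\cO(1),\qquad f_*\Delta\geq0,\qquad f(\Delta^{\geq1})=\ol\cK\setminus\cK .
\]
\end{proposition}

\begin{proof}
Set $\cD:=\det Rp_*(e^*T_X(-\sigma))$. Let us compute its degree on a smooth projective curve mapping to $\cM$, keeping the same notation for the pullback family. By (\ref{eq:L}) we have
\[
e^*L\cdot\sigma=0,\qquad (e^*L)^2=\deg\psi,\qquad e^*L\cdot\omega_p=-\deg\psi.
\]
Since $Rp_*\cO(-\sigma)=0$, the Grothendieck--Riemann--Roch theorem and (\ref{eq:chern}) give
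\[
\deg\cD=\gamma\,(e^*L)^2-\iota\,e^*L\cdot\big(\sigma+\tfrac12\omega_p\big)=(k+1)\deg\psi .
\]
Hence $\psi\otimes\cD^{-1}\equiv-k\psi$.

The tangent space of $\cK$ at $u$ is $H^0(u^*T_X(-0))/H^0(T_{\P^1}(-0))$, and the determinant of $H^0(T_{\P^1}(-0))$ is the cotangent line at $0$. Thus $\psi\otimes\cD^{-1}$ is naturally the canonical bundle over $\cK$, and we may write
\[
\psi\otimes\cD^{-1}=\cO_\cM(K_\cM+\Delta_\cM),
\]
with $\Delta_\cM$ supported on $\cM\setminus\cK$. This set is the support of the Cartier divisor $\delta$ of reducible curves. We claim that $\Delta_\cM\geq2\delta$.

The stack of prestable one-pointed curves of genus zero is smooth, and its canonical bundle is $\psi(-2\delta)$. Over it, the stack of stable maps has a relative perfect obstruction theory with tangent complex $Rp_*(e^*T_X(-\sigma))$ (see \cite{BF}). So, in a smooth chart, the stack of stable maps is the zero scheme $M$ of functions $g_1,\dots,g_c$ on a smooth variety $N$, with independent differentials over $\cK$. In this chart the virtual canonical bundle $\psi(-2\delta)\otimes\cD^{-1}$ corresponds to the line bundle generated by
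\[
\eta=\frac{\omega}{dg_1\wedge\dots\wedge dg_c},
\]
where $\omega$ is a generator of $\omega_N$.

Let $M_0\subset M$ be the reduced closure of the part lying over $\cK$, which has codimension $c$ in $N$, and let $\nu:M_0^\nu\to M_0$ be its normalization. The Koszul complex of the $g_i$'s maps to $\cO_{M_0}$. Dualizing, and composing with the trace, we get morphisms
\[
\nu_*\omega_{M_0^\nu}\longrightarrow\omega_{M_0}=\mathcal Ext^c(\cO_{M_0},\omega_N)\longrightarrow\cO_M\cdot\eta ,
\]
which are the natural identifications over $\cK$. This does not require the $g_i$'s to form a regular sequence. Hence every regular form of top degree on $M_0^\nu$ is a regular multiple of $\eta$. This means that $\Delta_\cM-2\delta\geq0$, as claimed.

On the coarse space of $\cM$ we obtain a pair whose log canonical class is $\Q$-Cartier and numerically equivalent to $-k\psi$. A component of $\delta$ with coefficient $b\geq2$ in $\Delta_\cM$ and generic stabilizer of order $l$ has coefficient $1+(b-1)/l\geq1$ in this pair. Now take a projective log resolution $Z$ of the pair, isomorphic over $\cK$, and let $\Delta$ be the crepant pullback of the boundary.
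\end{proof}

\begin{corollary}\label{cor:noncompact}
If $\cK\neq\ol\cK$, then $\varepsilon(H)=0$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:pair} and Lemma \ref{lem:acyclic}(1), $\cK$ is $W_0$-acyclic. Moreover $\varepsilon(H)=-\varepsilon(\cK)$.
\end{proof}

\section{Existence of a compact family}\label{sec:count}

Let $\ol H^+\subset\ol H$ be the open set where some $y_i$, $1\leq i\leq r$, is nonzero. Then $H^+:=H\cap\ol H^+$ parametrizes the lines of $H$ that are not contained in the closure of the orbit of $x$.

The group $\exp(\fa_{y_0})$ may have fixed points in $H^+$. After a blow-up its vector fields can be rescaled to vanish nowhere, but the rescaled flows need not preserve the preimage of $H$. They do preserve the complement of the non-klt divisors, and by Lemma \ref{lem:acyclic} this is enough.

\begin{proposition}\label{prop:flow}
The variety $H^+$ is $W_0$-acyclic.
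\end{proposition}

\begin{proof}
\emph{Step 1: choice of a vector field.} By Lemma \ref{lem:group}(3), the map $(y,z)\mapsto\fa_y$ is a nonconstant rational map from $X$ to a Grassmannian. It is given by a linear system in a positive multiple of $L$, whose base locus has codimension at least two. Since $x$ is very general and the lines are free, a general $u\in H$ avoids this base locus (cf.\ \cite[II.3.7]{Ko}). Then $\fa_y$ is not constant along $u$, so there exists $\xi\in\fa_{y_0}$ such that $\xi(y(s))\not\equiv0$. In particular $H^+\neq\emptyset$. Write
\[
\xi(y(s))=\sum_{i\geq1}h_is^i.
\]
The components of the $h_i$, $i\leq r$, are polynomials in those of $y_1,\dots,y_r$, and they generate a nonzero ideal $\fh\subset A$. The field $\xi$ acts on $A$ as the derivation
\[
\partial y_i=0,\qquad\partial z_i=h_i .
\]

\emph{Step 2: rescaling the flow.} Let $H'\to\ol H^+$ be the normalized blow-up of $\fh$. It is covered by charts $H'_h$, indexed by the nonzero components $h$ of the $h_i$'s. The chart $H'_h$ is the part of the normalization of $\Spec A[\fh/h]$ where some $y_i$ is nonzero.

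The derivation $h^{-1}\partial$ preserves $A[\fh/h]$, is locally nilpotent, and kills the $y_i$'s. Hence it defines an action of $\G_a$ on $H'_h$. If $z$ is the component of $z_i$ with $\partial z=h$, then $z:H'_h\to\A^1$ is equivariant for the action by translations on $\A^1$. The intersection of $H'_h$ with another chart $H'_{h'}$ is defined by $h'/h\neq0$, so it is invariant.

Let $\Omega\subset H^+$ be the complement of the zero set of $\fh$, which we identify with its preimage in $H'$. On $\Omega\cap H'_h$ the invariant function $h$ does not vanish, and our action has the same orbits as the flow of $\xi$, which preserves $H$. Thus $\Omega\cap H'_h$ is invariant.

Let $Z^+\to H'$ be a log resolution of $(H',H'\setminus\Omega)$ which is functorial for smooth morphisms (see \cite[Chapter 3]{Ko2}). It is an isomorphism over $\Omega$, and the actions lift to the preimages $Z^+_h$ of the charts. Since $\G_a$ is connected, every irreducible component of the divisor $Z^+\setminus\Omega$ meets each $Z_h^+$ in an invariant subset.

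Let $E$ be any union of these components. Ordering the charts, we stratify $Z^+\setminus E$ by invariant locally closed subsets of the $Z_h^+$'s. Each stratum has an equivariant map to $\A^1$, so it is of the form $\A^1\times T$. We conclude that
\begin{equation}\label{eq:E}
Z^+\setminus E\ \text{ is $W_0$-acyclic.}
\end{equation}

\emph{Step 3: comparison.} Let $P:=\P(\cO\oplus\cO(1))\to\ol\cK$, which contains $\ol H\setminus\{0\}$ as an open subset. Extend $Z^+\to\ol H^+$ to a projective resolution $g:\widetilde Z\to P$, such that $\widetilde Z\setminus\Omega$ is a simple normal crossing divisor, and such that the ideal of $P\setminus\ol H^+$ pulls back to $\cO(-B)$ for a divisor $B$.

Pulling back the pair $(Z,\Delta)$ of Proposition \ref{prop:pair} to the $\P^1$-bundle $Z\times_{\ol\cK}P$, we get a pair whose log canonical class is numerically the pullback of a Cartier divisor on $P$. Take its crepant pullback to a common resolution with $\widetilde Z$, and push the boundary forward to a divisor $\Delta'$ on $\widetilde Z$. Then $K_{\widetilde Z}+\Delta'$ is numerically the pullback of the same divisor. By the negativity lemma, the two pairs have the same discrepancies.

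The divisor $\Delta'$ is supported on $\widetilde Z\setminus\Omega$, so its support has simple normal crossings. It follows that $g_*\Delta'\geq0$, and that $g(\Delta'^{\,\geq1})$ is the preimage of $\ol\cK\setminus\cK$ in $P$.

Set $\widetilde\Delta:=\Delta'+\lambda B$, with $\lambda\gg0$. Since $-B$ is $g$-nef, so is $-(K_{\widetilde Z}+\widetilde\Delta)$. Moreover $g(\widetilde\Delta^{\geq1})=P\setminus H^+$, and $\widetilde Z\setminus\widetilde\Delta^{\geq1}$ is of the form considered in (\ref{eq:E}). The statement follows from Lemma \ref{lem:acyclic}(2).
\end{proof}

\begin{corollary}\label{cor:compact}
There is a component $H$ of $\mathbf H$ for which $\cK=\ol\cK$. For this component $\cK$ is a Fano manifold, $\psi$ is ample and $-K_\cK=k\psi$.
\end{corollary}

\begin{proof}
Let $\mathbf H^0\subset\mathbf H$ be the closed subset defined by $y(s)\equiv0$. By Lemma \ref{lem:orbit}, the morphism $z_1:\mathbf H^0\to\C^\rho\setminus\{0\}$ is bijective. By Proposition \ref{prop:flow},
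\[
\sum_H\varepsilon(H)=\varepsilon(\mathbf H^0)+\sum_H\varepsilon(H^+)=\varepsilon(\C^\rho\setminus\{0\})=-1,
\]
where the sums run over the components of $\mathbf H$. By Corollary \ref{cor:noncompact}, $\cK=\ol\cK$ for one of them. The last assertion follows from Proposition \ref{prop:pair}, since numerical and linear equivalence agree on a Fano manifold.
\end{proof}

\section{Convergence of the cone structure and conclusion}\label{sec:end}

With a compact family $\cK$ at our disposal, we may follow the strategy of \cite{HM}. We go through it, since $X$ is not yet known to be projective.

Choose a section $x(t)$ of $\pi$ through $x$. The lines of $\cK$ are free, so the relative space of pointed lines through $x(t)$ is smooth over $\D$ along $\cK$. As $\cK$ is a compact connected component of its central fiber, it extends to a smooth proper family $\{\cK_t\}$ over a smaller disc. For $t\neq0$, $\cK_t$ is open and closed in the connected variety of lines through $x(t)$, hence $\cK_t\simeq\cC$. This also shows that there is only one compact family $\cK$.

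\begin{lemma}\label{lem:C}
The polarized variety $(\cK,\psi)$ is isomorphic to $(\cC,\cO_\cC(1))$.
\end{lemma}

\begin{proof}
The family $\{\cK_t\}$ is projective, because $\psi$ is ample. In the spinor case $\cC=\Gr(2,k)$, and we apply the main theorem of \cite{HM}: a smooth projective limit of an irreducible Hermitian symmetric space of compact type is isomorphic to it. In the other case $\cK$ is a Fano manifold of dimension $2k-2$ and Picard number two, with $-K_\cK$ divisible by $k$. By Wi\'sniewski's theorem \cite{Wi}, the only such manifold is $\P^{k-1}\times\P^{k-1}$. In both cases $\psi$ is determined by $-K_\cK=k\psi$.
\end{proof}

Differentiating the lines at the marked point gives a holomorphic family of linear maps between $n$-dimensional vector spaces,
\[
\theta_t:H^0(\cK_t,\psi)^\vee\longrightarrow T_{\pi^{-1}(t),x(t)},
\]
which are isomorphisms for $t\neq0$.

\begin{lemma}\label{lem:span}
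The map $\theta_0$ is an isomorphism.
\end{lemma}

\begin{proof}
Consider the irreducible family of pointed lines of $X$ containing $\cK$. The components of its geometric generic fiber over $X$ are conjugate. Since $x$ is very general, the components of its fiber over $x$ are all compact, and so this fiber is $\cK$. The spans of the tangent directions of the family define a saturated subsheaf $\cF\subset T_X$, whose fiber at $x$ is the image of $\theta_0$.

Only finitely many members of $\cK$ pass through a given point other than $x$. Otherwise, by compactness, we would get a $\P^1$-bundle over a projective curve with a generically finite map to $X$, contracting two disjoint sections. Both would have negative self-intersection, which is impossible. Hence the general line of the family is standard, that is, $u^*T_X\simeq\cO(2)\oplus\cO(1)^{\iota-2}\oplus\cO^{n-\iota+1}$ (cf.\ \cite[IV.2.9]{Ko}).

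Let $v$ be the tangent vector at $x$ of a general line of $\cK$, and let $w$ be tangent at $v$ to the cone of tangent directions. Then the Frobenius tensor $\bigwedge^2\cF\to T_X/\cF$ vanishes on $v\wedge w$ (\cite{HM}; see also \cite[Section 2]{Hw01}). The proof is local along the line: deformations fixing a second point sweep out an integral surface of $\cF$ tangent to $v$ and $w$. By Lemma \ref{lem:C} and (\ref{eq:span}), these bivectors span $\bigwedge^2\cF_x$. Therefore $\cF$ is a foliation.

A general line of the family is tangent to $\cF$ and avoids its singular set. The Bott connection then shows that $\det(T_X/\cF)$ has degree zero on it, so this line bundle is trivial. If $\cF\neq T_X$, we obtain a nonzero holomorphic form of positive degree on $X$, contradicting (\ref{eq:hodge}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The stabilizer $\Gamma\subset\PGL_n$ of $\cC$ is reductive, so $\PGL_n/\Gamma$ embeds as a closed orbit in a representation of $\PGL_n$. The tangent directions of the lines in the fibers $\pi^{-1}(t)$, $t\neq0$, define a section $\varsigma$ over $\cX\setminus X$ of the vector bundle associated with $T_{\cX/\D}$ and this representation. By Lemma \ref{lem:moishezon}, $\varsigma$ is meromorphic along $X$. Since $x$ is very general, the leading coefficient of $\varsigma$ does not vanish at $x$.

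By Lemmas \ref{lem:C} and \ref{lem:span}, $\varsigma(x(t))$ has a finite limit as $t\to0$. Hence $\varsigma$ has no pole, and, the orbit being closed, it defines a reduction of $\P(T_{\cX/\D})$ to $\Gamma$ on the whole of $\cX$. As $\cX$ is simply connected, we may reduce further to the identity component of $\Gamma$.

We have thus obtained a holomorphic $G$-structure on $X$ modeled on $S$. It is flat for $t\neq0$, and flatness is expressed by the vanishing of holomorphic structure functions, so it is flat on $X$ as well (see \cite{HM}). By Ochiai's theorem \cite{Oc}, a compact simply connected complex manifold with a flat structure modeled on an irreducible Hermitian symmetric space $S$ of rank at least two is isomorphic to $S$.
\end{proof}

\end{document}
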